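\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
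\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title{Firmaments and global lifts of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every firmament is the firmament of a fibration of smooth projective varieties with special general fibres, along which general firm holomorphic curves lift. Over $\QQ$, if the firmament has period a power of two, as it does for Campana points, the firm points are exactly the images of rational points. We deduce that Abramovich's density conjecture for firm points is equivalent to Campana's conjecture for projective varieties, and likewise for entire curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{problem}\label{prob}
Given a firmament $\Gamma$ on $Y$, find a morphism $f:X\to Y$ of smooth projective varieties which has firmament $\Gamma$ and along which the firm points of $Y$ lift.
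\end{problem}

A firmament prescribes the orders of contact that a point may have with a boundary divisor. Abramovich \cite[\S2.4]{Abr09} attaches one to every fibration, and images of rational points obey it. Herr, Mehidi, Pieropan and Poiret \cite{HMPP} prove a local converse: a point that obeys the firmament lifts \'etale locally on a ring of $S$-integers. The fields over which it lifts vary with the point, so this does not carry dense sets of points from $Y$ up to $X$.

We construct fibrations for which the lifts exist globally, and use them to compare the density conjectures of Abramovich and Campana. Earlier work is discussed in Section \ref{ss:context}.

\subsection{Firm points}

Let $Y$ be a smooth projective variety over a field $k\subseteq\CC$. Let $D_1,\dots,D_r$ be effective divisors on $Y$ and $U$ the complement of their union. We consider three kinds of points.
\begin{itemize}
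\item An \emph{arc} of $U$ is a point with values in $\kappa((t))$, for an algebraically closed field $\kappa\supseteq k$. It extends to a $\kappa[[t]]$-point of $Y$, whose intersection numbers with the $D_i$ form its \emph{contact vector} in $\NN^r$.
\item A \emph{holomorphic curve} is a holomorphic map from a connected noncompact Riemann surface to $Y(\CC)$. If it meets $U$, it defines an arc of $U$ at each point of the source.
\item If $k$ is a number field, fix a model of $Y$ and the $D_i$ over a ring of $S$-integers. A point of $U$ over a finite extension of $k$ then has a contact vector at every prime not above $S$.
\end{itemize}

\begin{definition}\label{def:firm}
A \emph{contact condition} is a subset $\Gamma\subseteq\NN^r$ which contains $0$ and is closed under scaling by $\NN$. It is a \emph{firmament of period $N\geq1$} if $\Gamma+N\cdot\NN^r\subseteq\Gamma$. An arc or a holomorphic curve is \emph{firm} if all its contact vectors lie in $\Gamma$. A point of $U$ over a number field is \emph{$S$-firm} if its contact vectors away from $S$ do.\footnote{This is Abramovich's use of the word. In \cite{HMPP} such a point is said to lie in the firmament.}
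\end{definition}

Appendix \ref{app} compares this with Abramovich's definition.

\begin{example}\label{ex:campana}
Fix integers $m_i\geq 1$. The vectors $\gamma$ with $\gamma_i=0$ or $\gamma_i\geq m_i$ for each $i$ form the \emph{Campana firmament}, whose firm points are Campana points. Every $N\geq\max m_i$ is a period. The conditions $m_i\mid\gamma_i$ give Darmon points. If $m_i=\infty$ is allowed, meaning $\gamma_i=0$, one gets contact conditions that are not firmaments. These include integral points.
\end{example}

\begin{theorem}[{\S\ref{s:realize}}]\label{thm:geom}
Let $\Gamma$ be a firmament on $Y$. There are a smooth projective $k$-variety $X$, a surjective morphism $f:X\to Y$ and a dense open $U'\subseteq U$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item An arc of $U$ lifts to $X$ if and only if it is firm.
\item The fibres over $U'(\CC)$ are smooth, connected, and special in the sense of Campana.
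\item A holomorphic curve that meets $U'$ lifts to $X$ if and only if it is firm.
\item If $k$ is a number field, then for all but finitely many primes $\pp$, every point of $f^{-1}(U)$ over a finite extension of $k_\pp$ maps to a point with contact vector in $\Gamma$.
\end{enumerate}
\end{theorem}

Property (i) says that the firmament of $f$ is $\Gamma$. Our arithmetic result is the following.

\begin{theorem}[{\S\ref{s:realize}}]\label{thm:arith}
Suppose that $k=\QQ$ and that some period of $\Gamma$ is a power of $2$. For every sufficiently large finite set of primes $S$, the morphism $f$ of Theorem \ref{thm:geom} can be chosen so that the following are equivalent for all $y\in U(\QQ)$:
\begin{enumerate}
\item $y$ lifts to $X(\QQ)$;
\item for each $p\notin S$, $y$ lifts to $X$ over a finite unramified extension of $\QQ_p$;
\item $y$ is $S$-firm.
\end{enumerate}
\end{theorem}

The hypothesis holds for every Campana firmament. For instance, there is a fibration $X\to\PP^1$ whose fibre over $0$ has no reduced component, and whose fibre over $y\in\QQ^*$ has a rational point exactly when the numerator of $y$ is squareful away from $S$. By \cite{GHS}, the general fibre of such a map cannot be rationally connected. The rational points that we find on the fibres come from Heegner points.

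\subsection{Application to the density conjectures}

A contact condition assigns a multiplicity to each divisorial valuation of $Y$. It is \emph{special} if the resulting constellation dominates no positive-dimensional constellation of general type (Definition \ref{def:special}). Firm points are \emph{potentially dense} if, for some finite extension $k'/k$ and some finite $S$, the $S$-firm points of $U(k')$ are Zariski dense.

\begin{conjecture}[{Abramovich \cite[Conjecture 2.4.19]{Abr09}}]\label{conj:A}
The firm points of a firmament over a number field are potentially dense if and only if the firmament is special.
\end{conjecture}

The case $r=0$, with no boundary, is Campana's conjecture \cite[Conjecture 9.20]{Cam04}: a smooth projective variety has potentially dense rational points if and only if it is special. Both conjectures have analytic versions, in which potential density is replaced by the existence of a Zariski dense (firm) entire curve. It is pointed out in \cite{Abr09,HMPP} that Conjecture \ref{conj:A} implies Campana's conjecture. We prove the converse.

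\begin{theorem}[{\S\ref{s:density}}]\label{thm:equiv}
Let $\Gamma$ be a contact condition on $Y$. In statements about rational points $k$ is a number field, and in those about entire curves $k=\CC$.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\Gamma$ is not special. If its firm points are potentially dense, then some nonspecial smooth projective variety over $\QQ$ has Zariski dense $\QQ$-points. If it has a Zariski dense firm entire curve, then some nonspecial projective manifold has a Zariski dense entire curve.
\item Suppose $\Gamma$ is a special firmament. Then the variety $X$ of Theorem \ref{thm:geom} is special. If $X$ has potentially dense rational points, then firm points are potentially dense. If $X$ has a Zariski dense entire curve, then $Y$ has a Zariski dense firm one.
\end{enumerate}
Thus each direction of Conjecture \ref{conj:A} is equivalent to the same direction of Campana's conjecture, and the same holds for the analytic versions.
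\end{theorem}

Part (a) allows infinite multiplicities, so it reaches open varieties.

\begin{corollary}[{\S\ref{s:density}}]\label{cor:LV}
Let $\Delta=\sum(1-1/m_i)D_i$ have simple normal crossings support, with $m_i\in\ZZ_{\geq1}\cup\{\infty\}$. Suppose that $\dim Y>0$ and $K_Y+\Delta$ is big.
\begin{enumerate}[label=(\alph*)]
\item If every projective manifold with a Zariski dense entire curve is special, then no entire curve of $(Y,\Delta)$ is Zariski dense. This is the logarithmic and orbifold Green--Griffiths conjecture.
\item If every smooth projective $\QQ$-variety with Zariski dense $\QQ$-points is special, then the Campana points of $(Y,\Delta)$ are not Zariski dense over any number field. This includes the Lang--Vojta conjecture and the orbifold Mordell conjecture.
\end{enumerate}
\end{corollary}

\subsection{Context and state of the art}\label{ss:context}

Projective fibrations whose multiple fibres are not divisible were constructed with curves of higher genus as fibres in \cite{Win74,Cam05}. Examples with special fibres are recent: Enriques and K3 fibrations appear in \cite{BCJW}, and Calabi--Yau fibrations over orbifold curves in \cite{Jav26}. Over bases of higher dimension, see \cite{BT04} for elliptic threefolds with divisible fibres, and \cite{OAIab} for a special projective variety attached to a special pair $(Y,\frac12D)$ of dimension four. To our knowledge, no lifting theorem is known for these fibrations.

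The closest earlier work is that of Bartsch and Javanpeykar \cite{BJ26}. They attach to a Campana pair a \emph{quasi-projective} variety, generically a torus torsor over $Y$, which detects potential density of Campana points and dense orbifold entire curves. They deduce the orbifold Mordell and Green--Griffiths conjectures from Campana's conjectures for quasi-projective varieties. They also observe that compactifying their variety destroys the multiple fibres. Theorem \ref{thm:equiv} starts from projective varieties alone and covers all firmaments. Their monomial construction is the counterpart of the first step in Section \ref{s:realize}.

Our arithmetic mechanism comes from Hilbert's tenth problem over $\QQ$. Pheidas \cite{Phe00} proposed to control odd valuations by existential formulas. OpenAI \cite{OAIH10} produced a formula that excludes poles of odd order, using a $2$-converse theorem. Bhargava and Burungale \cite{BB26} gave another, using congruent number curves. The idea of imposing one Selmer class on two quadratic twists is taken from this work; see \cite[\S2]{Sun26} for a short description. We need a version which is a smooth connected family, behaves exactly on arcs, and has special fibres, so we give a self-contained one in Sections \ref{s:selmer} and \ref{s:divide}. Its one deep input is the converse theorem of \cite{BCST}. Since $\ZZ$ is now known to be Diophantine in $\QQ$ (see \cite{BB26,Sun26}), sets of firm points are already known to be images of rational points. That fact gives no control of the multiple fibres, which is what Theorem \ref{thm:equiv} requires.

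Proofs of the $abc$ conjecture and of Vojta's conjecture were announced in December 2026 \cite{OAIabc,OAIVojta}. Suitable forms of these conjectures give the conclusion of Corollary \ref{cor:LV}(b) directly \cite{Sme17,AVA18}. They do not address Problem \ref{prob} or potential density, and nothing below depends on them.

\subsection{Further applications and limits}

Take a Campana firmament on a simple normal crossings divisor. General arcs with contact $m_i$ and $m_i+1$ along $D_i$ both lift in Theorem \ref{thm:geom}. Hence every smooth projective Campana pair with finite multiplicities, of any dimension, is the orbifold base of a projective fibration with special general fibres and no divisible fibre in codimension one. For the line, the existence of a projective fibration with such multiplicities was asked about in \cite[\S1]{BJ26}.

In Theorem \ref{thm:arith}, all fibres over $U(\QQ)$ satisfy the Hasse principle. Counting Campana points is therefore a special case of counting soluble fibres.

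We do not prove Theorem \ref{thm:arith} for other periods, such as Darmon points with $m_i=3$, or over other number fields. Theorem \ref{thm:equiv} needs neither.

\subsection*{Conventions}

Varieties are geometrically integral, divisors are Cartier, and $0\in\NN$. The letter $L$ denotes a field $\kappa((t))$ as above. We write $\langle x,E\rangle\in\ZZ$ for the contact order of an arc $x$ with a divisor $E$, and $\langle x,E\rangle_\pp$ for that of a point at a prime $\pp$, when $x\notin\Supp E$. Over a number field, a finite collection of morphisms, divisors and relations among them spreads out after inverting finitely many primes. We use this without comment.

\section{Selmer classes on twists of \texorpdfstring{$X_0(49)$}{X0(49)}}\label{s:selmer}

This section represents a Selmer class by rational points on two quadratic twists at once (Proposition \ref{prop:twists}). As in \cite{SD95,MR10}, we add auxiliary primes until the Selmer group is as small as possible.

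Let $K=\QQ(s)$ with $s^2=-7$. Its ring of integers $\OO$ is principal, with units $\pm1$. Put
\[
\pi=\frac{1+s}2,\qquad \theta=-\frac{21+s}{2}=-s\pi^4,
\]
so that $\pi\bar\pi=2$ and $\bar\theta-\theta=s$. The quadratic twists of $X_0(49)$ are
\[
\EE^d:\quad y^2=x^3+21dx^2+112d^2x=x(x-d\theta)(x-d\bar\theta).
\]
We identify $H^1(\QQ,\EE^d[2])$ with $K^*/K^{*2}$, so that the descent map is $\delta(x,y)=x-d\theta$. The point $(0,0)$ maps to $ds$. Write $\Sel(d)\subseteq K^*/K^{*2}$ for the $2$-Selmer group, and $[\,\cdot/\cdot\,]\in\FF_2$ for additive quadratic residue symbols.

Call $d$ \emph{admissible} if it is a negative squarefree integer, prime to $7$, with $d\equiv1\pmod 8$.

\begin{lemma}\label{lem:converse}
If $d$ is admissible and $\dim\Sel(d)=2$, then $\Sel(d)=\delta(\EE^d(\QQ))$.
\end{lemma}

\begin{proof}
We use \cite[Theorem A]{BCST}. It concerns an elliptic curve over $\QQ$ with complex multiplication, whose Hecke character has conductor exactly divisible by the different of the CM field, and any prime $p$ of good ordinary reduction, including $p=2$. It states that if the $p^\infty$-Selmer group has corank one, then the curve has rank one.

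The curve $\EE^d$ has complex multiplication by $\OO$, Hecke character of conductor $(ds)$, and good ordinary reduction at $2$. Since $\EE^d(\QQ)[2]=\ZZ/2$, the Cassels pairing \cite{Cas62} shows that $\dim\Sel(d)-1$ exceeds the $2^\infty$-Selmer corank by a nonnegative even integer. So the corank is one, the rank is one, and $\EE^d(\QQ)/2$ has dimension two.
\end{proof}

\begin{lemma}\label{lem:local}
Let $d$ be admissible. A class $\beta$ lies in $\Sel(d)$ if and only if
\begin{enumerate}
\item $\beta\in\{1,ds\}$ in $K_\qq^*/K_\qq^{*2}$ for every prime $\qq\mid 7d$;
\item $\beta$ has even valuation at all other primes, and $\beta\in\{1,5\}$ in $K_{\bar\pi}^*/K_{\bar\pi}^{*2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $p\nmid14d$ the local image consists of the unramified classes. If $p$ splits in $K$, the three points of order two map to $(ds,ds)$, $(1,ds)$ and $(ds,1)$. For $p\mid7d$, the local image has order $\#\EE^d(\QQ_p)[2]$ and $ds$ has odd valuation above $p$. So it is generated by the images of the $2$-torsion, which gives (1).

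Over $\QQ_2$ we may take $d=1$, and the local image has order $8$. In $K_{\bar\pi}\times K_\pi=\QQ_2\times\QQ_2$ we have $s\equiv(5,3)\pmod 8$, so the torsion points give $(5,1)$ and $(1,3)$. There is a point with $x=5/4$ and $y^2=11185/64$, and it gives $(1,5)$. These three classes generate the group described in (2).
\end{proof}

For admissible $d$, define a matrix $M(d)$ over $\FF_2$. Its rows are the primes $p\mid d$ modulo which $7$ is a square. Its columns are the primes $p'\mid d$ that split in $K$. The four kinds of primes are as follows.
\[
\begin{array}{c|cc}
 & p\equiv1\pmod 4 & p\equiv 3\pmod 4\\ \hline
\text{split} & \text{row and column} & \text{column only}\\
\text{inert} & \text{neither} & \text{row only}
\end{array}
\]
The entry at $(p,p')$ is $[p'/p]$ if $p\neq p'$. The entry at $(p,p)$ is $[(d/p)s/\qq]$ for either prime $\qq\mid p$; the choice is immaterial because $p\equiv1\pmod4$.

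\begin{lemma}\label{lem:matrix}
We have $\dim\Sel(d)\leq1+\dim\ker M(d)+\dim\ker M(d)^{t}$.
\end{lemma}

\begin{proof}
The classes with even valuation at $s$ form a complement to $\langle ds\rangle$ in $\Sel(d)$. By Lemma \ref{lem:local}, each of them has a unique representative $\beta\mid d$ with $\beta\equiv1\pmod{\bar\pi^2}$.

Up to squares, $\Nm\beta$ is the product of a set $I$ of columns. Let $p$ be a row. If $p$ is inert, Lemma \ref{lem:local}(1) puts $\Nm\beta$ in $\langle7\rangle$ modulo squares in $\QQ_p$, so $\Nm\beta$ is a square there. If $p$ is split, then $\Nm\beta$ is a square in $\QQ_p$ when $p\notin I$, and is $ds$ times a square when $p\in I$. These conditions say that $I\in\ker M(d)$.

If $I$ is empty, then $\beta=\prod_{p\in J}p^*$ for a set $J$ of primes dividing $d$, where $p^*=\pm p\equiv1\pmod4$. For $p\in J$ we have $\beta=ds$ modulo squares at every prime above $p$. Taking norms shows that $7$ is a square modulo $p$, so $J$ is a set of rows. Since $[p^*/p']=[p'/p]$, Lemma \ref{lem:local}(1) at the columns $p'$ gives $J\in\ker M(d)^t$.
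\end{proof}

\begin{proposition}\label{prop:twists}
Let $u,w$ be coprime positive squarefree integers, both $\equiv1\pmod{56}$, and each a square modulo the other. There is $\rho\in K^*$ such that, for both $\alpha=\rho$ and $\alpha=u\rho$, there is $d\in\QQ^*$ with
\[
\alpha\in\delta(\EE^d(\QQ))\cap\delta(\EE^{dw}(\QQ)).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $\rho$.} By Dirichlet's theorem for $K$, there is a prime element $\rho$ with
\[
\rho\equiv s\pmod{8u},\qquad \rho\equiv1\pmod{sw}.
\]
Its norm $\lambda\equiv7\pmod{8u}$ is not a square, so it is a split prime. Write $\rho=a+bs$ with $a,b\in\ZZ$; then $a\equiv1\pmod7$. We have $7\lambda\equiv1\pmod8$ and $7\lambda\equiv(7b)^2\pmod a$, so the Jacobi symbol $\left(\frac{a}{7\lambda}\right)$ equals $1$. Hence
\[
\left(\frac{2a}{\lambda}\right)=\left(\frac a7\right)=1,\qquad
\left(\frac u\lambda\right)=\left(\frac\lambda u\right)=\left(\frac7u\right)=\left(\frac u7\right)=1.
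\]
As $\rho\equiv2a\pmod{\bar\rho}$, both $\rho$ and $u$ are squares at $\bar\rho$. From now on fix $u'\in\{1,u\}$ and put $\alpha=u'\rho$.

\emph{Step 2: harmless primes.} Call a prime $q\nmid14u'\lambda$ \emph{harmless} if $\alpha$ is a square at every prime of $K$ above $q$. The prime factors of $w$ are harmless.

If $n$ is prime to $\lambda$, every invertible class modulo $n$ contains infinitely many harmless primes. To see this, assume $56\mid n$. An inert prime $q$ is harmless when $\lambda$ is a square modulo $q$. Given the class of $q$ modulo $4$, this is a congruence condition modulo $\lambda$. For split classes, note that every nontrivial subextension of $K(\sqrt\alpha,\sqrt{\bar\alpha})/K$ ramifies at $\rho$ or $\bar\rho$. This field is therefore linearly disjoint from $\QQ(\zeta_n)$ over $K$, and Chebotarev's theorem applies.

\emph{Step 3: the two twists.} For squarefree $n$ prime to $14$, let $\tau(n)$ be the number of its column-only prime factors minus the number of its row-only ones. As $w\equiv1\pmod4$, $\tau(w)$ is even, so we can factor $w=w_1w_2$ with $\tau(w_1)=\tau(w_2)$. Choose a product $m$ of distinct harmless primes $\equiv3\pmod 4$, prime to $w$, with $\tau(u'w_im)=0$.

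Form a matrix $A$ whose rows and columns are taken from the prime factors of $u'wm$ according to the table. Its off-diagonal entries are $[p'/p]$. Its diagonal entries are $[(u'/p)s/\qq]$ for $p\mid u'$ and $0$ for $p\mid w$. The submatrix $A_i$ given by the prime factors of $u'w_im$ is square.

There is a matrix $A'$ of the same shape for which both submatrices $A'_i$ are permutation matrices. Indeed, match as many of the common rows and columns as possible, and extend this matching separately for $i=1,2$. Write $A'-A=\sum_{j=1}^hx_jy_j^t$ as a sum of matrices of rank one.

By Step 2 and quadratic reciprocity, we can choose new distinct harmless primes in turn: first column-only primes $r_1,\dots,r_h$, and then row-only primes $q_1,\dots,q_h$, such that
\[
[r_j/p]=x_j(p),\qquad [p'/q_j]=y_j(p'),\qquad [r_i/q_j]=\begin{cases}1&i=j,\\0&i\neq j,\end{cases}
\]
for all rows $p$ and columns $p'$ of $A$. Finally take a new harmless inert prime $q_0\equiv1\pmod4$, and put
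\[
d_i=-u'\lambda\, w_i\,m\,q_0\prod_{j=1}^hq_jr_j\qquad(i=1,2).
\]
Since $\tau(-d_i)=1$, we have $d_i\equiv1\pmod 4$. Choose the class of $q_0$ modulo $8u'w$ so that
\begin{itemize}
\item $d_1\equiv1\pmod 8$, and $d_1/u'$ is a square modulo $u'$;
\item the diagonal entries of $M(d_i)$ at primes dividing $w_i$ vanish, for $i=1,2$.
\end{itemize}
The first item also holds for $d_2=d_1w/w_1^2$. Deleting the column $\lambda$ from $M(d_i)$ now leaves the square matrix
\[
\begin{pmatrix}A_i&(x_j)\\(y_j^t)&\mathrm{Id}\end{pmatrix}.
\]
It is invertible, because its Schur complement is $A'_i$. Lemma \ref{lem:matrix} gives $\dim\Sel(d_i)\leq2$.

\emph{Step 4: $\alpha$ is a Selmer class.} We have $\alpha\equiv d_is\pmod8$, so the conditions above $2$ hold. The class $\alpha$ is a square at $s$, at $\bar\rho$, and above all harmless primes. At primes dividing $u'$, the quotient $d_is/\alpha=(d_i/u')(s/\rho)$ is a square. This checks Lemma \ref{lem:local} everywhere except at $\rho$.

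It follows that the Hilbert symbol $(\alpha,-d_is)$ is trivial at every place of $K$ other than $\rho$. By reciprocity it is trivial at $\rho$ too. So the unit $\alpha/(d_is)$ is a square at $\rho$, and $\alpha\in\Sel(d_i)$.

The classes $\alpha$ and $d_is$ are independent, as their valuations at $\rho$ and $s$ show. Thus $\dim\Sel(d_i)=2$, and Lemma \ref{lem:converse} gives the result with $d=d_1$.
\end{proof}

\section{Dividing a divisor by a prime}\label{s:divide}

Fix a prime $\ell$. Here we construct a fibration which makes a given divisor divisible by $\ell$ and imposes no other condition on points (Proposition \ref{prop:divide}). It serves as a projective substitute for a root stack.

\subsection{Detectors}

Let $\mu_\ell^m$ act on a projective $\kappa$-variety $P$, and twist $P$ by the $\ell$th roots of $h_1,\dots,h_m\in L^*$. Let $\zeta$ be a primitive $\ell$th root of unity. We will use the following observation.
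\begin{equation}\label{eq:fixed}
\text{The twist has an $L$-point}\iff (\zeta^{\ord h_i})_i\text{ has a fixed point on }P.
\end{equation}
Indeed, $L$-points of the twist are equivariant $\kappa((t^{1/\ell}))$-points of $P$. These specialize to fixed points, and a fixed point gives a constant one.

\begin{definition}\label{def:detector}
A \emph{detector} for a subset $\Lambda\subseteq\ZZ^n$ is a smooth projective morphism $W\to\GG_m^n\times G\times V$ over $\QQ$, with $G$ a torus and $V$ a dense open in an abelian variety $\overline V$, such that:
\begin{enumerate}[label=(\alph*)]
\item Over $\CC$, $W$ is the twist of an abelian variety $P$ with an action of $\mu_\ell^m$ by the $\ell$th roots of functions $h_1,\dots,h_m$. The action need not fix the origin. Each $h_i$ is a character of $\GG_m^n\times G$ times a unit on $V$ whose divisor on $\overline V$ is divisible by $\ell$.
\item For every $L$, a point $u\in(L^*)^n$ lifts to $W(L)$ if and only if $\ord u\in\Lambda$.
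\end{enumerate}
It is \emph{complete outside $S$} if every $u\in(\QQ^*)^n$ with $v_p(u)\in\Lambda$ for all $p\notin S$ lifts to $W(\QQ)$.
\end{definition}

\begin{lemma}\label{lem:detector}
Let $W$ be a detector for $\Lambda$.
\begin{enumerate}
\item Each complex fibre of $W\to\GG_m^n$ is birational to a special variety.
\item Let $R$ be a connected noncompact Riemann surface, and $u$ an $n$-tuple of nonzero meromorphic functions with $\ord_zu\in\Lambda$ for all $z\in R$. Suppose $\ord_{z_0}u=0$, and let $w_0\in W(\CC)$ lie above $u(z_0)$. Then $u$ has a meromorphic lift to $W$ with value $w_0$ at $z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibre is irreducible. On it, the $h_i$ become $\ell$th powers after pulling back along multiplication by $\ell$ on $G\times\overline V$. So the fibre is dominated by $G\times\overline V\times P$, which is birational to the product of a projective space and an abelian variety.

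(2) Let $(u(z_0),g_0,v_0)$ be the image of $w_0$. By \eqref{eq:fixed}, whether a $\CC((t))$-point of $\GG_m^n\times G\times V$ lifts to $W$ depends only on its order in the cocharacter lattice of $\GG_m^n\times G$. For each $z$, choose a cocharacter $\eta_z$ of $G$ such that points of order $(\ord_zu,\eta_z)$ lift. Take $\eta_z=0$ when $\ord_zu=0$. By the Weierstrass theorem on $R$, there is a meromorphic map $g$ to $G$ with orders $\eta_z$ and with $g(z_0)=g_0$.

Pull $W$ back along $(u,g,v_0)$. Let $R'\to R$ be a connected component of the ramified cover defined by the $\ell$th roots of the $h_i$, and let $\mu\subseteq\mu_\ell^m$ be its Galois group. We need a $\mu$-equivariant holomorphic map $R'\to P$ with a prescribed value at one point above $z_0$. We know that the stabilizer of each point of $R'$ has a fixed point on $P$.

Let $\widetilde R$ and $\widetilde P\cong\CC^{\dim P}$ be the universal covers of $R'$ and $P$, and let $\Pi$ be the Galois group of $\widetilde R\to R$. Because $R$ is not compact, the orbifold fundamental group $\Pi$ is the free product of a free group and of finite cyclic stabilizers, one for each branch point. So the action of $\Pi$ on $P$ lifts to an affine action on $\widetilde P$: lift the free generators arbitrarily, and lift each cyclic factor so that it fixes a point.

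Equivariant holomorphic maps $\widetilde R\to\widetilde P$ exist locally on $R$, thanks to these fixed points. They form a torsor under a coherent sheaf on $R$. As $R$ is Stein, Cartan's Theorem B gives a global one with any prescribed value above $z_0$. It descends to the required map $R'\to P$.
\end{proof}

\begin{lemma}\label{lem:binary}
There is a detector for $\{(a,b)\in\ZZ^2:\ell\mid a\text{ or }\ell\mid b\}$. If $\ell=2$ and $S$ is a finite set of primes, it can be taken complete outside $S$.
\end{lemma}

\begin{proof}
\emph{Odd $\ell$.} Let $C$ be the Fermat curve of degree $\ell$. The automorphism $\mathrm{diag}(1,\zeta^a,\zeta^b)$ has a fixed point on $C$ exactly when two of $0,a,b$ are congruent modulo $\ell$. The same holds on $\Pic^1(C)$. Indeed, if a cyclic group of order $\ell$ acts freely on $C$, then an invariant line bundle descends to the quotient and has degree divisible by $\ell$.

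Over $\GG_m^2$ with coordinates $u,v$, let $W$ be the fibre product of the relative $\Pic^1$ of the two curves
\[
x^\ell+uy^\ell+vz^\ell=0,\qquad x^\ell+uy^\ell+v^{-1}z^\ell=0.
\]
If $\ell\nmid ab$, then $a$ is not congruent to both $b$ and $-b$. So $W$ is a detector by \eqref{eq:fixed}.

\emph{The construction for $\ell=2$.} For $\alpha\in\Res_{K/\QQ}\GG_m$ and $d\in\GG_m$, consider the curve
\begin{equation}\label{eq:torsor}
\Nm(\alpha)\,y^2-\alpha z^2=d\theta\, y_0^2
\end{equation}
in $\PP^3$, whose coordinates are $y$, $y_0$ and the two coordinates of $z\in\Res_{K/\QQ}\mathbb A^1$. It is the $2$-covering of $\EE^d$ with class $\alpha$. Let $\mathsf D(\alpha,d)$ be the statement that it has a point.

Enlarge $S$ to contain $2$, $7$, and two primes in each invertible class modulo $56$. Let $V_0$ be the product, over $a\in S\cup\{-1\}$, of the affine curves $y_a^2=x_a(x_a-1)(x_a-a)$ with $x_a\neq0$. The function $c=\prod x_a$ has even divisor on the abelian variety $\overline V_0$. On $V_0(\QQ)$ it takes every square class of $S$-units. Define
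\begin{align*}
\mathsf C_1(u,w)&:\ \exists\,\rho,d,d'\quad \mathsf D(\rho,d),\ \mathsf D(\rho,dw),\ \mathsf D(u\rho,d'),\ \mathsf D(u\rho,d'w);\\
\mathsf C_2(u,v)&:\ \exists\,q,r\quad \mathsf C_1(u,q),\ \mathsf C_1(v,r),\ \mathsf C_1(uq,vr);\\
\mathsf C_3(u,v)&:\ \exists\,Q,Q'\in V_0\quad \mathsf C_2(c(Q)u,\,c(Q')v).
\end{align*}
Here $\rho$ ranges over $\Res_{K/\QQ}\GG_m$ and $d,d',q,r$ over $\GG_m$. All these statements depend only on square classes. The statement $\mathsf C_3(u,v)$ says that $(u,v)$ lifts to a fibre product $W$ of twelve curves \eqref{eq:torsor} over $\GG_m^2\times G\times V_0^2$, where $G$ is the torus of auxiliary variables.

\emph{Arcs.} Geometrically, $\alpha$ is a pair $(\alpha_1,\alpha_2)$, and \eqref{eq:torsor} is the twist of the smooth genus one curve
\[
y^2-z_1^2=\theta y_0^2,\qquad y^2-z_2^2=\bar\theta y_0^2
\]
by the square roots of $\alpha_1\alpha_2,\alpha_1,\alpha_2,d$. This gives Definition \ref{def:detector}(a). Changing an odd number of signs has a fixed point on this curve, and changing exactly two has none. By \eqref{eq:fixed}, $\mathsf D(\alpha,d)$ holds over $L$ exactly when $d$ has odd order or both $\alpha_i$ have even order.

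Suppose $\mathsf C_1(u,w)$ holds and $w$ has odd order. Then one of $d,dw$ has even order, as does one of $d',d'w$. So $\rho$ and $u\rho$ have even order, and so does $u$. Conversely, if $w$ has even order take $d=d'=t$, and if $u$ has even order take $\rho=1$. Thus $\mathsf C_1$ holds exactly when one of its arguments has even order.

The same is true of $\mathsf C_2$. If $u$ and $v$ both have odd order, the first two clauses force $q,r$ to have even order, and the third fails. Otherwise take $q=r=1$. It is also true of $\mathsf C_3$, since $c$ has even order on every $L$-point. So $W$ is a detector.

\emph{Rational points.} Let $u,v\in\QQ^*$, and suppose that no $p\notin S$ occurs to odd order in both. After multiplying by $S$-units and squares, we may assume that $u,v$ are coprime positive squarefree integers $\equiv1\pmod{56}$. Here we use a different prime of $S$ to correct each residue class. Choose primes $q$ and then $r$ with
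\[
q\equiv1\ (\mathrm{mod}\ 56u),\quad q\equiv u\ (\mathrm{mod}\ v),\qquad
r\equiv1\ (\mathrm{mod}\ 56v),\quad r\equiv v\ (\mathrm{mod}\ uq).
\]
In each of the pairs $(u,q)$, $(v,r)$ and $(uq,vr)$, each member is a square modulo the other. This is clear from the congruences, except for $u$ modulo $q$, $v$ modulo $r$, and $uq$ modulo $r$. Those three follow by Jacobi reciprocity. Proposition \ref{prop:twists} now gives $\mathsf C_1$ over $\QQ$ for all three pairs.
\end{proof}

\begin{lemma}\label{lem:majority}
For $n\geq1$, there is a detector for the set of vectors in $\ZZ^{4n+1}$ with at least $2n+1$ coordinates divisible by $\ell$. If $\ell=2$, it can be taken complete outside any given finite $S$.
\end{lemma}

\begin{proof}
The condition says that among any $2n+1$ coordinates, one is divisible by $\ell$. By taking fibre products, it suffices to detect that one of $u_0,\dots,u_m$ has order divisible by $\ell$. Introduce variables $w_1,\dots,w_m$ with product $u_0$, and apply Lemma \ref{lem:binary} to each pair $(w_j,u_j)$.

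If a lift exists and $\ell\nmid\ord u_0$, then $\ell\nmid\ord w_j$ for some $j$, so $\ell\mid\ord u_j$. Conversely, take $w_j=u_0$ for a suitable $j$ and all the others equal to $1$. Over $\QQ$ with $\ell=2$, put each prime $p\notin S$ with $v_p(u_0)$ odd into some $w_j$ for which $v_p(u_j)$ is even. What remains of $u_0$ is an $S$-unit times a square, and we put it into $w_1$.
\end{proof}

\subsection{From functions to divisors}

The contact order with a divisor can be read from the orders of finitely many functions, by majority.

\begin{lemma}\label{lem:functions}
Let $E$ be a divisor on a smooth projective $k$-variety $T$. There are $n\geq 1$ and $F_1,\dots,F_{4n+1}\in k(T)^*$, with $\dv F_j=E+H_j$, such that no point of $T$ lies on more than $2n$ of the sets $\Supp H_j$. If $k=\QQ$, we can arrange that these sets have no rational points.
\end{lemma}

\begin{proof}
Write $E=\iota_1^*\{x_0=0\}-\iota_2^*\{x_0=0\}$ for two morphisms $\iota_1,\iota_2:T\to\PP^n$. Let $\Phi,\Phi'$ be nonzero forms on $\PP^n$ of degrees $n+1$ and $n+2$. If $k=\QQ$, take them without rational zeros, by restricting norm forms of number fields of these degrees. For general $g_j\in\mathrm{GL}_{n+1}(k)$, the hypersurfaces $(\Phi\Phi')\circ g_j=0$ contain neither $\iota_i(T)$, and any $n+1$ of them have empty intersection. Put $\varphi_j=x_0\cdot(\Phi/\Phi')\circ g_j$ and $F_j=\iota_1^*\varphi_j/\iota_2^*\varphi_j$.
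\end{proof}

\begin{proposition}\label{prop:divide}
Let $E$ be a divisor on a smooth projective $k$-variety $T$. There is a surjective morphism $\phi:T'\to T$ from a smooth projective $k$-variety with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The divisor $\phi^*E$ is divisible by $\ell$.
\item Every arc $x$ of $T\setminus\Supp E$ with $\ell\mid\langle x,E\rangle$ lifts to $T'$.
\item The complex fibres over a dense open of $T$ are smooth, connected and special.
\item There is a dense open $W'\subseteq T'$ such that, if all contact orders of a holomorphic curve $x$ with $E$ are divisible by $\ell$, and $w_0\in W'(\CC)$ lies above $x(z_0)$, then $x$ has a lift with value $w_0$ at $z_0$.
\item If $k=\QQ$, $\ell=2$ and a finite set $S$ is given, then $\phi$ can be chosen so that every $x\in(T\setminus\Supp E)(\QQ)$ with $\langle x,E\rangle_p$ even for all $p\notin S$ lifts to $T'(\QQ)$.
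\end{enumerate}
\end{proposition}

\begin{proof}
Take $F_j$ as in Lemma \ref{lem:functions}, and let $T^\circ$ be the complement of $\Supp E$ and all $\Supp H_j$. Let $W'\to T^\circ$ be the pullback of the detector of Lemma \ref{lem:majority} along $(F_j):T^\circ\to\GG_m^{4n+1}$. It is a smooth quasi-projective variety. Let $T'$ be a smooth projective compactification to which the map to $T$ extends.

For an arc $x$ of $T^\circ$, we have $\ord F_j(x)=\langle x,E\rangle$ for at least $2n+1$ indices $j$. So $x$ lifts to $W'$ exactly when $\ell\mid\langle x,E\rangle$. Each prime divisor of $T'$ defines an arc of $W'$, by completing the function field and extending the residue field. This proves (a).

It also proves (b) for arcs of $T^\circ$. As $T$ is smooth, any other arc $x$ as in (b) is a $t$-adic limit of arcs of $T^\circ$ with the same contact order. The pullback of $T'$ to $\kappa[[t]]$ along $x$ therefore has points modulo every power of $t$. By Greenberg's theorem \cite{Gre66}, it has a $\kappa[[t]]$-point.

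Parts (c) and (d) follow from Lemma \ref{lem:detector}. For (e), enlarge $S$ so that Lemma \ref{lem:functions} holds on a model over $\ZZ[1/S]$, and take the detector complete outside $S$. A point $x$ as in (e) lies in $T^\circ$. For each $p\notin S$, at least $2n+1$ of the $v_p(F_j(x))$ equal $\langle x,E\rangle_p$. So $x$ lifts to $W'(\QQ)$.
\end{proof}

\section{Realizing firmaments}\label{s:realize}

We now prove Theorems \ref{thm:geom} and \ref{thm:arith}. The first step turns a firmament into a list of divisibility conditions.

Let $\Gamma$ have period $N$. By Dickson's lemma, the elements of $\Gamma$ in each class modulo $N$ have finitely many minimal ones. Let $\BB$ be the set of the nonzero minimal elements of all classes. Then
\begin{equation}\label{eq:gens}
\Gamma=\bigcup_{b\in\BB\cup\{0\}}(b+N\cdot\NN^r).
\end{equation}
For $\gamma\in\NN^r$, $x=(x_b)\in\ZZ^\BB$ and $b\in\BB$, define
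\begin{equation}\label{eq:tent}
a_b(\gamma,x)=\max\Bigl(0,\ \min\bigl(x_b,\ \min_{i:\,b_i>0}(\gamma_i-(b_i-1)x_b)\bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:tent}
\begin{enumerate}
\item We have $0\leq a_b(\gamma,x)\,b\leq\gamma$ coordinatewise.
\item Let $a_b$ be any integers with $0\leq a_b\,b\leq\gamma$ and
\begin{equation}\label{eq:div}
N\mid\min(a_b,a_{b'})\ \text{ for } b\neq b',\qquad N\mid\gamma_i-\sum_ba_bb_i\ \text{ for all }i.
\end{equation}
Then $\gamma\in\Gamma$.
\item Let $\gamma\in b+N\cdot\NN^r$ with $b\in\BB\cup\{0\}$. Let $x$ be the basis vector indexed by $b$, or $x=0$ if $b=0$. Then the numbers \eqref{eq:tent} satisfy \eqref{eq:div}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a_b>0$, then $a_b\leq x_b$, so $a_bb_i\leq a_b+(b_i-1)x_b\leq\gamma_i$ whenever $b_i>0$.

(2) This is clear if $\BB$ is empty. Otherwise choose $b$ with $a_b$ maximal. All the other $a_{b'}$ are divisible by $N$. So $\gamma-a_bb\in N\cdot\NN^r$, while $a_bb\in\Gamma$.

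(3) Here $a_{b'}(\gamma,x)=x_{b'}$ for every $b'\in\BB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
For divisors $E,E'$, write $\OO(-E)+\OO(-E')=\OO(-\min(E,E'))$ when the left side is invertible. This can always be achieved by blowing up. The contact order with $\min(E,E')$ is the minimum of the two contact orders.

Let $u_b$ be the coordinates on $(\PP^1)^\BB$. Choose a smooth projective modification $T_0\to Y\times(\PP^1)^\BB$ on which \eqref{eq:tent}, with $D_i$ in place of $\gamma_i$ and $\dv u_b$ in place of $x_b$, defines divisors $A_b$. We also ask that all $\min(A_b,A_{b'})$ be defined. The relevant sheaves are already invertible over $U$, so we take the modification to be an isomorphism there. By Lemma \ref{lem:tent}(1), $A_b$ and $D_i-b_iA_b$ are effective. In particular the divisors
\[
\min(A_b,A_{b'})\quad(b\neq b'),\qquad D_i-\sum_bb_iA_b
\]
are supported over $Y\setminus U$. Call them $E_1,\dots,E_m$.

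Write $N=\ell_1\ell_2\cdots$ as a product of primes. Apply Proposition \ref{prop:divide} to $E_1$ and $\ell_1$, then to $\phi^*E_1/\ell_1$ and $\ell_2$, and so on. Continue with the pullbacks of $E_2,\dots,E_m$. This gives a tower
\[
X=T_h\to\dots\to T_1\to T_0\to Y
\]
such that every $E_j$ becomes divisible by $N$ on $X$. Lemma \ref{lem:tent}(2) proves (iv) and the ``only if'' parts of (i) and (iii).

Let $y$ be a firm arc, and choose $b$ for its contact vector as in \eqref{eq:gens}. Lift $y$ to $T_0$ by giving the $u_{b'}$ the orders in Lemma \ref{lem:tent}(3). Its contact orders with all $E_j$ are then divisible by $N$, so it lifts up the tower by Proposition \ref{prop:divide}(b). This proves (i).

For $y$ in a dense open of $U(\CC)$, the fibres $T_{i,y}$ are smooth and connected, and $T_{i+1,y}\to T_{i,y}$ has special general fibres. Every arc of $T_{i,y}$ has contact order zero with the $E_j$, so it lifts to $T_{i+1,y}$. The fibre $T_{0,y}=(\PP^1)^\BB$ is special. Lemma \ref{lem:special}, with no boundary, gives (ii) by induction.

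For (iii), let $X^\circ\subseteq f^{-1}(U)$ be the dense open where all $u_b$ are units and whose image in each $T_i$, $i\geq1$, lies in the open set of Proposition \ref{prop:divide}(d). Take $U'\subseteq f(X^\circ)$. Let $y$ be a firm holomorphic curve with $y(z_0)=f(x_0)$ for some $x_0\in X^\circ(\CC)$. At each point of the source choose $b$ as in \eqref{eq:gens}; it is zero outside a closed discrete set. The Weierstrass theorem gives functions $u_b$ with the orders in Lemma \ref{lem:tent}(3), and with the values $u_b(x_0)$ at $z_0$. Proposition \ref{prop:divide}(d) then lifts the curve up the tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Fix a model over $\ZZ[1/S_1]$. We first show that the tower can be chosen so that every $S_1$-firm point $y\in U(\QQ)$ lifts to $X(\QQ)$.

For each $p\notin S_1$, choose $b(p)$ for the contact vector of $y$ at $p$, as in \eqref{eq:gens}. Almost all $b(p)$ are zero. Put $u_b=\prod_{b(p)=b}p$. By Lemma \ref{lem:tent}(3), the contact orders of $(y,(u_b))\in T_0(\QQ)$ with the $E_j$ are divisible by $N$ outside a finite set of primes that does not depend on $y$. As $N$ is a power of $2$, Proposition \ref{prop:divide}(e) applies at every stage of the tower. The finite set grows at each stage, but it stays independent of $y$. All the points lie over $U$, so they avoid the supports of the $E_j$. Thus $y$ lifts.

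The exceptional set in Theorem \ref{thm:geom}(iv) may be larger than $S_1$. To make the two sets agree, apply what we have proved to $Y\times\PP^1$, with the additional divisor $Y\times\{0\}$ and the firmament
\[
\Gamma^+=\{(\gamma,c)\in\NN^r\times\NN:\ \gamma\in\Gamma\ \text{ or }\ c>0\},
\]
which also has period $N$. We obtain $X^+\to Y\times\PP^1$, along which all $S_1$-firm points lift, and which satisfies (iv) outside a finite set $S_0\supseteq S_1\cup\{2\}$.

Let $S\supseteq S_0$ be finite. Infinitely many positive integers $n$ have $S$ as their set of prime factors. For all but finitely many of them, the fibre $X$ of $X^+\to\PP^1$ over $n$ is a smooth projective variety, and $Y\times\{n\}$ meets the open set of Theorem \ref{thm:geom}. Then $X\to Y$ inherits (i)--(iii), and it satisfies (iv) outside $S$. Unramified extensions do not change contact vectors, so (2) implies (3). If $y$ is $S$-firm, then $(y,n)$ is $S_1$-firm for $\Gamma^+$, so (3) implies (1). Clearly (1) implies (2).
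\end{proof}

\section{Applications to the density conjectures}\label{s:density}

To prove Theorem \ref{thm:equiv}(a), we replace a nonspecial contact condition by a Campana firmament. This is why periods that are powers of two suffice. We use the notation of Appendix \ref{app}.

\begin{proposition}\label{prop:reduce}
Let $\Gamma$ be a nonspecial contact condition on $Y$. After a finite extension of $k$, there are a dominant rational map $g:Y\dashrightarrow Z$ to a smooth projective variety, effective divisors $E_0,\dots,E_p$ on $Z$, and an integer $n\geq1$, with the following properties. Let $\Theta$ be the Campana firmament with multiplicity $n$ along every $E_i$.
\begin{enumerate}[label=(\alph*)]
\item On a dense open of $U$, $g$ sends arcs that are firm for $\Gamma$ to arcs that are firm for $\Theta$. If $k$ is a number field, the same holds for $S$-firm points once $S$ is large enough.
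\item Let $h:T\to Z$ be a dominant morphism from a smooth projective variety. If all nonzero multiplicities of the divisors $h^*E_i$ are at least $n$, then $T$ is not special.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, there are a dominant map $g:Y\dashrightarrow Z$ with $p=\dim Z>0$, and $m$-regular $n$-canonical forms $\omega_0,\dots,\omega_p$ with algebraically independent ratios, where $m=g_*m_\Gamma$. Take $Z$ smooth and projective, with a simple normal crossings divisor $B$ outside which the $\omega_i$ have no zeros or poles. Put $E_i=\dv\omega_i+nB$. This divisor is effective. For every divisorial valuation $\xi$,
\begin{equation}\label{eq:logdisc}
a_\xi(\omega_i)=nA(\xi)+\xi(E_i),
\end{equation}
where $A(\xi)\in\NN$ is the log discrepancy for $(Z,B)$. It vanishes exactly when $\xi$ is monomial along a stratum of $B$.

We first arrange that $a_\xi(\omega_i)>0$ for all $\xi$. Choose a nonzero homogeneous polynomial $Q$ that vanishes on the images of the components of $B$ under $(\omega_0:\dots:\omega_p):Z\dashrightarrow\PP^p$. Then $\eta=Q(\omega_0,\dots,\omega_p)$ is nonzero and $m$-regular. As a section of a multiple of $K_Z+B$, it vanishes along $B$. Replace $\omega_i$ by $\eta\omega_i$, and $n$ by the new degree.

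Next we make $g$ toroidal. Let $Y^\circ\subseteq U$ be a dense open on which $g$ is a smooth morphism, with image in the locus where the new $\omega_i$ have no zeros or poles. Resolve the indeterminacy of $g$ and apply weak toroidalization \cite[Theorem 1.1]{ADK}. This gives smooth projective modifications $Y'\to Y$ and $Z'\to Z$, simple normal crossings divisors $D'$ and $B'$, and a toroidal morphism $g:(Y',D')\to(Z',B')$, such that $Y'\setminus D'$ is an open of $Y^\circ$.

The map $Y'\setminus D'\to Z'\setminus B'$ is smooth and surjective. Hence $Z'\setminus B'\to Z$ is smooth, so it is an open immersion, and the $\omega_i$ have no zeros or poles on it. Rename $(Z',B')$ as $(Z,B)$ and define $E_i$ as before. Now \eqref{eq:logdisc} holds and $\Supp E_i=B$. Extend $k$ so that all these data, including the geometric components of $D'$, are defined over $k$.

(a) Let $y$ be a firm arc of $Y'\setminus D'$, with $\langle g(y),E_i\rangle\neq0$. The components of $D'$ met by $y$ have a common point. So the contact orders of $y$ with the components of $D'$ are $e$ times those of a monomial divisorial valuation $\nu$, for some integer $e\geq1$. The pullbacks of the $D_j$ and the $E_i$ are supported on $D'$. Therefore $e\gamma(\nu)\in\Gamma$, so $m_\Gamma(\nu)\leq e$, and $\langle g(y),E_i\rangle=e\,\nu(g^*E_i)$.

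As $g$ is toroidal, $\nu$ restricts to $e'\xi$ for a monomial divisorial valuation $\xi$ on $Z$. We have $m(\xi)\leq ee'$. By \eqref{eq:logdisc},
\[
\langle g(y),E_i\rangle=ee'\,a_\xi(\omega_i)\geq ee'n/m(\xi)\geq n.
\]
Outside finitely many primes $\pp$, components of $D'$ that meet modulo $\pp$ also meet in characteristic zero. So the same argument applies to contact orders at $\pp$.

(b) The form $\omega_i$ is a section of $\Omega_Z^p(\log B)^{\otimes n}(-E_i)$. Its pullback is regular along the prime divisors of $T$ that do not map into $B$. Along the others, a logarithmic $p$-form pulls back with at most a simple pole, and $h^*E_i$ has multiplicity at least $n$. So $h^*\omega_i$ is a regular section of $(\Omega^p_T)^{\otimes n}$. By Lemma \ref{lem:forms}, $T$ is not special.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
(b) The variety $X$ is special by Lemma \ref{lem:special}. The other claims follow from Theorem \ref{thm:geom}(i) and (iv).

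(a) Apply Proposition \ref{prop:reduce}. A dense firm entire curve of $Y$ maps to a dense entire curve of $Z$ that is firm for $\Theta$. By Theorem \ref{thm:geom}(iii), it lifts to the variety $X\to Z$ attached to $\Theta$. Let $T$ be a resolution of the Zariski closure of the lift. Then $T$ has a dense entire curve and dominates $Z$. Each prime divisor of $T$ gives an arc of $X$, whose image in $Z$ is firm by Theorem \ref{thm:geom}(i). So $T$ is not special, by Proposition \ref{prop:reduce}(b).

Now suppose that firm points are potentially dense. Firm points stay firm under finite extensions, since $\Gamma$ is closed under scaling. After enlarging $k$ and $S$, we may thus assume that $Z(k)$ has a dense set $\Sigma$ of $S$-firm points for $\Theta$.

We descend to $\QQ$. The Weil restriction $\Res_{k/\QQ}Z$ is geometrically the product of the conjugates $Z^\sigma$. Write $E_{i\sigma}$ for the pullback of $E_i^\sigma$. For $0\leq j\leq[k:\QQ]$, the ideal
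\[
\sum_{\#J=j}\OO\Bigl(-\sum_{\sigma\in J}E_{i\sigma}\Bigr)
\]
is defined over $\QQ$. Choose a smooth projective modification $Z^\natural\to\Res_{k/\QQ}Z$ over $\QQ$, an isomorphism away from the $E_{i\sigma}$, on which these ideals become invertible sheaves $\OO(-F_{ij})$. The contact order with $F_{ij}-F_{i,j-1}$ is the $j$th smallest of the contact orders with the $E_{i\sigma}$. In particular these divisors are effective. The Campana firmament $\Theta^\natural$ with multiplicity $n$ along all of them says that every contact order with an $E_{i\sigma}$ is $0$ or at least $n$.

Each $z\in\Sigma$ gives a point of $Z^\natural(\QQ)$. At a large rational prime $q$, its contact orders with the $E_{i\sigma}$ are the numbers $\langle z,E_i\rangle_\pp$ for $\pp\mid q$. So these points are $S'$-firm for $\Theta^\natural$, for one finite set $S'$. By Theorem \ref{thm:arith} they all lift to $X(\QQ)$, for a morphism $X\to Z^\natural$ with firmament $\Theta^\natural$.

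Some irreducible component of the Zariski closure of the lifts dominates $Z$ after base change to $k$. This component has dense $\QQ$-points, so it is geometrically irreducible. Let $T$ be a resolution of it over $\QQ$. Then $T(\QQ)$ is dense. As before, Theorem \ref{thm:geom}(i) and Proposition \ref{prop:reduce}(b) show that $T$ is not special.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LV}]
Let $\Gamma$ be the contact condition of Example \ref{ex:campana}. By Theorem \ref{thm:equiv}(a), it suffices to show that, for divisible $n$, every section $\omega$ of $n(K_Y+\Delta)$ is $m_\Gamma$-regular. With $A$ the log discrepancy for $(Y,\sum D_i)$, we have
\[
a_\nu(\omega)\geq nA(\nu)+n\sum_i\nu(D_i)/m_i.
\]
This is enough if $A(\nu)\geq1$ or $m_\Gamma(\nu)=\infty$. Otherwise $\nu(D_i)>0$ for some $i$. Then $m_\Gamma(\nu)\nu(D_i)\geq m_i$, so $a_\nu(\omega)\geq n/m_\Gamma(\nu)$.
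\end{proof}

In Conjecture \ref{conj:A} one must use the multiplicities on all birational models, as Abramovich does. The boundary divisor on $Y$ alone is not enough.

\begin{example}
Let $D_1,D_2\subseteq\PP^2_\QQ$ be the transverse conics given by $Q_1=x^2+y^2-2z^2$ and $Q_2=x^2-2y^2+z^2$. Let $\Gamma=\{(a,b):a\equiv b\pmod5\}$. The multiplicities of $\Gamma$ on $\PP^2$ give $\Delta=\frac45(D_1+D_2)$, and $K_{\PP^2}+\Delta$ is ample.

For $j\geq1$, the conic $Q_1=2^jQ_2$ is smooth and contains $(1:1:1)$. Its rational points in $U$ have equal contact with $D_1$ and $D_2$ at every odd prime. So the $\{2\}$-firm points are Zariski dense.
\end{example}

\appendix
\section{Background}\label{app}

\subsection{Toroidal firmaments}

A firmament in \cite[\S2.4]{Abr09} lives on a toroidal model of $Y$. It is a set of integral points of the cone complex which meets each cone in a finite union of finitely generated submonoids, each spanning that cone.\footnote{We take compatibility with faces to mean that the monoids on a face are the traces of those on every cone containing it. Under a weaker reading one still has a contact condition, to which Theorem \ref{thm:equiv}(a) applies.} After a finite extension of $k$ and a subdivision, we may assume that the model is smooth and projective, that its boundary $\sum D_i$ has simple normal crossings, and that all nonempty intersections of the $D_i$ are geometrically connected. The integral points of the cone complex then form a union of faces of $\NN^r$, and the firmament is a subset $\Gamma_0\subseteq\NN^r$.

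For sufficiently divisible $N$, each of the monoids contains $N$ times every integral point of its cone. So $\Gamma=\Gamma_0+N\cdot\NN^r$ meets the cone complex exactly in $\Gamma_0$. It is a firmament in the sense of Definition \ref{def:firm}, with the same firm points and multiplicities.

Conversely, pull a firmament of period $N$ back to a log resolution. By \eqref{eq:gens}, on each cone it is a finite union of monoids, each generated by one vector together with $N$ times the integral points of the cone. So it is a toroidal firmament.

\subsection{Constellations and special varieties}

We follow \cite[\S2.2]{Abr09}, and work over the algebraic closure of $k$ in $\CC$. Divisorial valuations have value group $\ZZ$. The restriction of one to the function field of a dominated variety is either trivial or a multiple of a divisorial valuation.

By a \emph{constellation} on $Y$ we mean a function $m$ from divisorial valuations to $\ZZ_{\geq1}\cup\{\infty\}$. With $\gamma(\nu)=(\nu(D_i))_i$, a contact condition defines the constellation
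\[
m_\Gamma(\nu)=\inf\{e\geq1:\ e\gamma(\nu)\in\Gamma\}.
\]
For a dominant rational map $g:Y\dashrightarrow Z$, put
\[
(g_*m)(\xi)=\inf\{e\cdot m(\nu):\ \nu\text{ restricts to }e\xi\}.
\]
This is compatible with composition.

Let $p=\dim Z$, and let $\omega$ be a nonzero rational $n$-canonical form on $Z$. Put $a_\xi(\omega)=\ord_\xi\omega+n$, the order being computed on a smooth model where $\xi$ is a divisor. For a constellation $m$ on $Z$, call $\omega$ \emph{$m$-regular} if $a_\xi(\omega)\geq n/m(\xi)$ for all $\xi$.

\begin{definition}\label{def:special}
A constellation $m$ on $Z$ is of \emph{general type} if, for some $n\geq1$, there are $m$-regular $n$-canonical forms $\omega_0,\dots,\omega_p$ whose ratios $\omega_1/\omega_0,\dots,\omega_p/\omega_0$ are algebraically independent. A constellation $m$ on $Y$ is \emph{special} if there is no dominant $g:Y\dashrightarrow Z$ with $\dim Z>0$ and $g_*m$ of general type. A contact condition is special if $m_\Gamma$ is. A variety is special if the constant constellation $1$ is.
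\end{definition}

\begin{lemma}\label{lem:forms}
Let $g:T\dashrightarrow Z$ be dominant, with $T$ smooth and projective. Then $\omega$ is $g_*1$-regular if and only if $g^*\omega$ is a regular section of $(\Omega_T^p)^{\otimes n}$.
\end{lemma}

\begin{proof}
Regular sections stay regular on higher models, so we may test on all divisorial valuations $\nu$ of $T$. If $\nu$ is trivial on $Z$, there is no condition. If $\nu$ restricts to $e\xi$, write $\omega$ as a unit times $z_1^{a_\xi(\omega)}(\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_p)^{\otimes n}$, with $z_1$ a uniformizer. The $p$-form in parentheses pulls back with a simple pole, since its residue stays nonzero in characteristic zero. So $g^*\omega$ has order $e\,a_\xi(\omega)-n$ along $\nu$.
\end{proof}

Thus $g_*1$ is of general type only if the saturation of $g^*K_Z$ in $\Omega_T^p$ has Iitaka dimension $p$, and conversely when $g$ has connected fibres. By \cite[Proposition 1.25, Theorem 2.26]{Cam04}, this characterizes fibrations of general type. So for varieties, Definition \ref{def:special} agrees with Campana's.

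We use three facts from \cite{Cam04}. Rational varieties and abelian varieties are special (Theorems 3.22 and 5.1). A variety dominated by a special variety is special. If $f:X\to Y$ has special general fibres, then every fibration of general type on $X$ factors rationally through $f$ (Theorem 2.7).

\begin{lemma}\label{lem:special}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties whose complex fibres over a dense open are smooth, connected and special. Let $\Gamma$ be a firmament such that an arc of $U$ lifts to $X$ exactly when it is firm. Then $f_*1=m_\Gamma$, and $X$ is special if and only if $\Gamma$ is.
\end{lemma}

In particular, a product of special varieties is special.

\begin{proof}
Suppose a divisorial valuation of $X$ restricts to $e\nu$. It gives an arc of $X$ whose image has contact vector $e\gamma(\nu)$. So $e\geq m_\Gamma(\nu)$.

Conversely, let $e=m_\Gamma(\nu)$. Choose smooth projective models $f':X'\to Y'$ on which $\nu$ is a prime divisor $F\subseteq Y'$. Take the arc defined by $\nu$ and substitute $t^e$ for $t$. The result is firm, so it has a lift $x$. The generic fibre of $f$ is smooth, so we can move $x$ within its fibre into the locus where $X'\to X$ is an isomorphism. Write $f'^*F=\sum e_iF_i$. Then $e=\sum e_i\langle x,F_i\rangle$. Some $F_i$ passes through the centre of $x$. It dominates $F$ and has $e_i\leq e$. This proves $f_*1=m_\Gamma$.

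Hence $(g\circ f)_*1=g_*m_\Gamma$ for every dominant $g:Y\dashrightarrow Z$. If $h:X\dashrightarrow Z$ is dominant and $h_*1$ is of general type, then the Stein factorization of $h$ is a fibration of general type. So $h$ has the form $g\circ f$, and the last claim follows.
\end{proof}

\end{document}
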